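\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\def\e{{\rm e}}
\def\ii{{\rm i}}
\def\d{{\rm d}}
\def\eps{\varepsilon}
\def\dist{{\rm dist}}
\def\Re{{\rm Re}\,}
\def\Im{{\rm Im}\,}
\def\R{\mathbb{R}}
\def\CC{\mathbb{C}}
\def\I{\mathbb{I}}
\def\Sc{\mathbb{S}}
\def\H{{\mathcal H}}
\def\M{{\mathcal M}}
\def\K{{\mathcal K}}
\def\OO{{\mathcal O}}
\def\RR{{\mathcal R}}
\def\W{{\mathcal W}}
\def\X{{\mathcal X}}
\def\Y{{\mathcal Y}}
\def\MM{{\mathfrak M}}
\def\mm{{\mathfrak m}}
\def\pt{\partial_t}

\title{Universal dynamics in the Coleman-Gurtin model}
\author{Claude}
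\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the motions that take place on the attractor of the scalar equation
$$\pt u-\Delta u-\int_0^\infty\kappa(s)\Delta u(t-s)\,\d s+u^3-\ell u=f.$$
Without memory, this is a gradient system. We show that any kernel of the usual class, however weak, makes it universal. For $\ell$ large and $f$ in a suitable open set, any prescribed flow on a closed manifold occurs on an exponentially attracting invariant manifold, in product with a rotation and up to an arbitrarily small error. In particular, there are robust chaotic attractors, even in one space dimension. We also obtain positive entropy for slowly decaying kernels, and deduce that the asymptotic dynamics is finite dimensional for all $\ell$ and $f$ exactly when $\kappa$ decays exponentially.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
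\section{Introduction}

\subsection{The model equation}

A rigid heat conductor occupies a smooth bounded domain $\Omega\subset\R^d$, with $d\in\{1,2,3\}$. If the heat flux obeys the law of Coleman and Gurtin \cite{COL}, the temperature $u$ solves
\begin{equation}
\label{ORI}
\pt u-\Delta u-\int_0^\infty\kappa(s)\Delta u(t-s)\,\d s+\varphi(u)=f,
\qquad u_{|\partial\Omega}=0,
\end{equation}
its values at negative times being part of the data. The heat supply $f\in L^2(\Omega)$ does not depend on time. Since we aim to show how complicated the solutions can be, we fix the simplest nonlinearity of the theory,
$$\varphi(u)=u^3-\ell u,\qquad \ell>0.$$
For $\kappa=0$, this is the Chafee-Infante equation with a source. It has a Lyapunov functional, so all solutions approach the set of equilibria, whatever $\ell$ and $f$ are (see \cite{HAL}).

\subsection{Assumptions on the kernel}

We always suppose that
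$$\kappa(s)=\int_s^\infty\mu(\sigma)\,\d\sigma,$$
where $\mu\geq0$ is nonincreasing on $\R^+=(0,\infty)$ and
\begin{equation}
\label{KER}
0<\kappa_0:=\int_0^\infty\mu(s)\,\d s<\infty,\qquad
\int_0^\infty\kappa(s)\,\d s=\int_0^\infty s\mu(s)\,\d s<\infty.
\end{equation}
The mass of $\kappa$ is not normalized, so the memory may be as weak and as short as one likes. The customary condition
\begin{equation}
\label{NEC}
\kappa(s)\leq\Theta\mu(s)\quad\text{for some $\Theta>0$ and all $s>0$},
\end{equation}
which forces $\kappa$ to decay exponentially, is used only where indicated.

\subsection{Asymptotic behavior}

The dissipative theory of \eqref{ORI} is well developed. Absorbing sets were found in \cite{GMP}, and the global attractor was studied in \cite{CPS}. Under \eqref{NEC}, Chekroun, Di Plinio, Glatt-Holtz and Pata \cite{CDGP} constructed regular global and exponential attractors of finite fractal dimension, for $d=3$ and nonlinearities up to quintic growth. Later work covers the minimal state framework \cite{CMP} and rough planar conductivities \cite{DIP}.

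These theorems bound the complexity of the dynamics from above. They do not say what happens on the attractor, nor whether its finite dimension survives a slower decay of the kernel. On the first question, the closest results we know concern exponential kernels. Olmstead, Davis, Rosenblat and Kath \cite{ODRK} found oscillatory bifurcations. Duffy, Freitas and Grinfeld \cite{DFG} obtained a Lyapunov functional in one range of parameters, and periodic and homoclinic orbits near a Bogdanov-Takens point in another. We are not aware of a proof of chaos for \eqref{ORI} with any kernel.

Here we address both questions. On every domain, and for every kernel satisfying \eqref{NEC}, an arbitrary finite dimensional flow can be approximated by the slow modulation of a stable oscillatory regime, by choosing $\ell$ and $f$ alone. Positive entropy occurs under \eqref{KER} only. A slowly fading memory keeps too accurate a record of a chaotic past to fit into finitely many dimensions, and this leads to a necessary and sufficient condition for finite dimensionality.

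The general strategy is the realization of vector fields introduced by Pol\'a\v{c}ik \cite{POL} (see also \cite{DP}), from which we take the role of algebraically independent eigenfunctions. The use of large potentials to reach arbitrary domains is due to Prizzi and Rybakowski \cite{PR}. The passage through slow-fast quadratic systems, with sources as parameters, follows Vakulenko \cite{VAK}. In those works the gradient structure is broken by convection or by a second unknown, and the dynamics unfolds from a multiple zero eigenvalue. Equation \eqref{ORI} is scalar and its stationary problem is variational. We work instead with the eigenvalues $\pm\ii\omega,\dots,\pm\ii N\omega$. There the linearization is complex symmetric but not Hermitian, and the eigenfunctions $\psi_k$ can be made independent of their own conjugates. Each resonant product $\psi_i\psi_j\psi_{i+j}$ then enters exactly one amplitude equation, so that the symmetry imposes no constraint on the averaged system.

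\subsection{Plan of the paper}

Sections 2 and 3 fix the notation and collect the facts we need about the semigroup. The results are stated in Section 4. In Section 5 we build potentials with prescribed imaginary spectrum. In Section 6 we show that the associated quadratic systems are arbitrary and universal, and in Section 7 that they govern \eqref{ORI}. Section 8 contains two dynamical lemmas. The proofs are completed in Section 9.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Functional Setting and Notation}

We adopt the spaces of \cite{CDGP}. Let $A=-\Delta$ with Dirichlet conditions, and let $H^r={\rm dom}(A^{r/2})$, with norm $\|\cdot\|_r$. The index $0$ is dropped. We set
$$\M^r=L^2_\mu(\R^+;H^r),\qquad \H^r=H^r\times\M^{r+1}.$$
The operator $T\eta=-\eta'$, with the condition $\eta(0)=0$, is dissipative on $\M^r$, because $\mu$ is nonincreasing. The Dirichlet Laplacian of another bounded open set $D$ is denoted by $A_D$.

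Spaces are complexified when needed. An integral $\int gh$ with no domain shown is taken in the space variable, and involves \emph{no} conjugation. A hat denotes the Laplace transform, defined on the closed half-plane $\CC_+=\{\Re z\geq0\}$. We put $\Sc=\R/2\pi\mathbb Z$. The letters $c,C,\nu$ stand for positive constants that may change from line to line.

The fractal dimension of a set is $\limsup_{\eps\to0}\ln\mathfrak N_\eps/\ln(1/\eps)$, where $\mathfrak N_\eps$ is the least number of $\eps$-balls covering it. By entropy we mean topological entropy \cite{WAL}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Semigroup}

In terms of the Dafermos variable \cite{DAF}
\begin{equation}
\label{AUXV}
\eta^t(s)=\int_0^s u(t-y)\,\d y,
\end{equation}
equation \eqref{ORI} becomes a system for $Z=(u,\eta)$:
$$
\begin{cases}
\displaystyle\pt u+Au+\int_0^\infty\mu(s)A\eta(s)\,\d s+\varphi(u)=f,\\
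\pt\eta=T\eta+u.
\end{cases}
$$
It generates a continuous semigroup $S(t)$ on $\H^0$ and on $\H^1$ (see \cite{CDGP,CPS}). This rests only on the dissipativity of $T$, the bound $\varphi'\geq-\ell$ and the embedding $H^1\subset L^6(\Omega)$, and so does not require \eqref{NEC}. The difference $W=(w,\xi)$ of two solutions satisfies
\begin{equation}
\label{DIFF}
\frac{\d}{\d t}\|W\|_{\H^0}^2+2\|w\|_1^2\leq2\ell\|w\|^2.
\end{equation}
Formula \eqref{AUXV} holds for $s\leq t$ along every solution, hence for all $s$ along trajectories defined on the whole of $\R$. A set $\mathfrak K$ is \emph{invariant} if $S(t)\mathfrak K=\mathfrak K$ for all $t\geq0$.

Let $\X=C(\R,H^1)$, with the topology of locally uniform convergence. A \emph{complete solution} is a bounded $u\in\X$ that satisfies \eqref{ORI} on $\R$ in the sense of $H^{-1}$-valued distributions. If
\begin{equation}
\label{MOM}
\int_0^\infty s^2\mu(s)\,\d s<\infty,
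\end{equation}
then \eqref{AUXV} turns a complete solution into a trajectory of $S(t)$ in $\H^0$. Condition \eqref{MOM} follows from \eqref{NEC}. Without it, not even a nonzero stationary temperature has its history in $\M^1$.

For $V\in C^\infty(\overline\Omega)$, we also need the linear problem
\begin{equation}
\label{LIN}
\begin{cases}
\displaystyle\pt w+Aw+\int_0^\infty\mu(s)A\xi(s)\,\d s+Vw=g,\\
\pt\xi=T\xi+w.
\end{cases}
\end{equation}
Multiplication by $W=(w,\xi)$ in $\H^1$ gives, on every bounded interval $[0,t_1]$,
\begin{equation}
\label{EN}
\sup_{[0,t_1]}\|W\|_{\H^1}^2+\int_0^{t_1}\big(\|w\|_2^2+\|\pt w\|^2\big)\d t
\leq C\|W(0)\|_{\H^1}^2+C\int_0^{t_1}\|g\|^2\,\d t.
\end{equation}
Let $L_V(t)$ be the semigroup on $\H^1$ corresponding to $g=0$.

\begin{remark}
\label{DEC}
Under \eqref{NEC}, $L_0(t)$ decays exponentially in norm (cf.\ \cite{CDGP}). Indeed, the functional $\int_0^\infty\kappa(s)\|\xi(s)\|_2^2\,\d s$ is at most $\Theta\|\xi\|_{\M^2}^2$, and its derivative is at most $-\frac12\|\xi\|_{\M^2}^2+C\|w\|_2^2$. It suffices to add a small multiple of it to $\|W\|_{\H^1}^2$, whose derivative is at most $-2\|w\|_2^2$.
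\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Main Results}

The domain $\Omega$ and the kernel $\kappa$ are arbitrary and fixed.

\begin{theorem}
\label{MAIN}
Assume \eqref{NEC}. Let $X^\tau$ be a smooth flow on a closed manifold $M$, let $r\geq1$ be an integer, and let $\delta>0$. For every sufficiently large $\ell$, there exist a nonempty open set $\mathcal F\subset H$, a time $t_\star>0$ and an integer $n_\star\geq1$ with the following property. For each $f\in\mathcal F$ there is a $C^r$ embedding
$$J:M\times\Sc\to\H^1,$$
with image $\MM$, such that
\begin{itemize}
\item[(i)] $\MM$ is invariant;
\item[(ii)] $\dist_{\H^1}(S(t)Z,\MM)\leq C\e^{-\nu t}$ for all $Z$ in a neighborhood of $\MM$ in $\H^1$;
\item[(iii)] for every $\tau\in[0,1]$, the map $J^{-1}S(\tau t_\star)J$ is within $\delta$, in $C^r$, of
$$(x,\theta)\mapsto(X^\tau x,\theta+2\pi n_\star\tau).$$
\end{itemize}
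\end{theorem}

Being compact and invariant, $\MM$ lies in the global attractor. The realization is approximate, and the angle $\theta$ is the phase of a fast oscillation which the construction does not remove. What $S(t_\star)$ inherits on $\MM$ is every property of $X^1\times{\rm id}$ that is stable under $C^r$ perturbations. Here is one instance.

\begin{corollary}
\label{CHAOS}
Assume \eqref{NEC}, and let $q\geq1$ be an integer. For every sufficiently large $\ell$ and all $f$ in a nonempty open subset of $H$, there is a closed manifold $\MM$ satisfying {\rm(i)} and {\rm(ii)} on which $S(t)$ has positive entropy. Moreover, at every $Z\in\MM$ there is a $q$-dimensional space of tangent vectors $v$ for which
$$\|DS(t)(Z)v\|_{\H^1}\geq c\,\e^{\nu t}\|v\|_{\H^1},\quad\forall t\geq0.$$
\end{corollary}

Thus chaotic attractors capture an open set of initial histories, for an open set of sources. The existence of chaotic solutions needs no decay rate at all.

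\begin{theorem}
\label{ENT}
Assume only \eqref{KER}. For every sufficiently large $\ell$ and all $f$ in a nonempty open subset of $H$, there is a compact translation invariant set $\K\subset\X$ of complete solutions on which the time shift has positive entropy.
\end{theorem}

This identifies the kernels for which the finite dimensionality proved in \cite{CDGP} can hold.

\begin{theorem}
\label{DIM}
Assume \eqref{MOM}. The following are equivalent:
\begin{itemize}
\item[(a)] $\kappa(s)\leq C\e^{-\nu s}$ for some $C,\nu>0$;
\item[(b)] for all $\ell>0$ and $f\in H$, every bounded invariant subset of $\H^0$ has finite fractal dimension.
\end{itemize}
If {\rm(a)} fails, there is a compact invariant set of infinite fractal dimension for all $\ell$ and $f$ as in Theorem~\ref{ENT}.
\end{theorem}

The last assertion applies, for example, to $\kappa(s)=(1+s)^{-a}$ with $a>2$, and to $\kappa(s)=\exp(-s^a)$ with $0<a<1$.

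%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A Spectral Problem}

Only \eqref{KER} is used in this section. We set
$$m(z)=1+\hat\kappa(z),\qquad\text{and note that}\qquad z\hat\kappa(z)=\kappa_0-\hat\mu(z).$$
Both transforms vanish at infinity in $\CC_+$, and $\hat\mu\in C^1(\CC_+)$. Hence $m$ is $C^1$ on $\CC_+\setminus\{0\}$. We claim that, on $\CC_+$,
\begin{equation}
\label{SYMB}
\Re\hat\kappa(z)\geq0,\qquad|\hat\kappa(z)|\geq\frac{c}{1+|z|},\qquad
|z\hat\mu'(z)+\hat\mu(z)|\leq\kappa_0.
\end{equation}
The first bound holds on the imaginary axis, since $\int_0^\infty\mu(s)\sin(\varpi s)\,\d s\geq0$ for $\varpi>0$, and extends by the maximum principle. The second follows from $\hat\kappa(0)>0$ and from $\Re\hat\mu(z)<\kappa_0$ for $z\neq0$. For the third, differentiate the identity $z\hat\mu(z)=\int_0^\infty(1-\e^{-zs})\,|\d\mu(s)|$, and use $\int_0^\infty s\,|\d\mu(s)|=\kappa_0$.

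We begin with a single oscillating mode.

\begin{lemma}
\label{CELL}
For $\varpi>0$, put
$$\lambda(\varpi)=-\frac{\varpi}{\Im\hat\kappa(\ii\varpi)},\qquad
\gamma(\varpi)=\lambda(\varpi)\,\Re\hat\kappa(\ii\varpi).$$
As $\varpi\to\infty$, we have $\lambda\sim\varpi^2/\kappa_0$ and $\gamma=o(\varpi)$. For $\varpi$ large, the function
$$E_\varpi(z)=z+\lambda\hat\kappa(z)-\gamma$$
vanishes in $\CC_+$ exactly at $\pm\ii\varpi$, and $E_\varpi'(\pm\ii\varpi)\neq0$.
\end{lemma}

\begin{proof}
The asymptotics follow from $\hat\kappa(\ii\varpi)=(\kappa_0+o(1))/(\ii\varpi)$, and $\pm\ii\varpi$ are zeros by construction. By \eqref{SYMB}, any zero $z$ satisfies $c\lambda\leq(1+|z|)(|z|+\gamma)$, so that $|z|\geq c\varpi$. It is also a zero of
$$F(z)=zE_\varpi(z)=z^2-\gamma z+\lambda(\kappa_0-\hat\mu(z)).$$
Dividing by $\varpi^2$, we find $z=\pm\ii\varpi+o(\varpi)$. On the convex set $\{z\in\CC_+:|z-\ii\varpi|\leq\varpi/10\}$, the last bound in \eqref{SYMB} gives
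$$|F'(z)-2\ii\varpi|\leq\tfrac15\varpi+\gamma+\lambda|\hat\mu'(z)|
\leq\big(\tfrac15+\tfrac{10}9+o(1)\big)\varpi<2\varpi.$$
Thus $\Im F'>0$ there, and $F$ is injective on this set. The zeros near $-\ii\varpi$ are the conjugates of those near $\ii\varpi$.
\end{proof}

Fix $N\geq1$ and $\omega>0$, and write
$$\I=\{\pm1,\dots,\pm N\},\qquad z_k=\ii k\omega,\qquad m_k=m(z_k).$$
To a bounded open set $D$ and a real $V\in L^\infty(D)$ we associate the operators
$$P(z)=z+m(z)A_D+V:H^1_0(D)\to H^{-1}(D),\qquad z\in\CC_+.$$
They are Fredholm of index zero, as $\Re m\geq1$, and symmetric for the bilinear pairing.

\begin{definition}
The pair $(D,V)$ is \emph{resonant} if $P(z)$ is injective for all $z\in\CC_+\setminus\{z_k:k\in\I\}$, while $\ker P(z_k)$ is spanned by a function $\psi_k$ with
\begin{equation}
\label{NORM}
\int\psi_k^2\neq0,\qquad\int\psi_k^2+m'(z_k)\int\nabla\psi_k\cdot\nabla\psi_k=1.
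\end{equation}
We always take $\psi_{-k}=\overline{\psi_k}$. A resonant pair is \emph{free} if the products $\psi_i\psi_j\psi_k$, with $i\leq j\leq k$ in $\I$, are linearly independent over $\CC$.
\end{definition}

For a free pair, the functions $\psi_k^2$, $k\in\I$, are independent as well: multiply a relation by $\psi_1$. The goal of the section is

\begin{proposition}
\label{FREE}
For every $N$ and every sufficiently large $\omega$, there is $V$ such that $(\Omega,V)$ is resonant and free.
\end{proposition}

The proof consists of successive approximations, each followed by a correction of the eigenvalues. Let $D\subset G$ be bounded open sets. We write $(G,V_n)\to(D,V)$ if
$$V_n=U_n+B_n{\bf 1}_{G\setminus D_n},$$
where $B_n\to+\infty$, the $U_n$ are bounded in $L^\infty(G)$ and converge to $V$ in $L^1(D)$, and one of two cases occurs. Either $D_n=D=G$, or $D_n,D\subset G$ are unions of a fixed number of open boxes with disjoint closures, and the vertices of $D_n$ converge to those of $D$. Functions on $D$ are extended by zero.

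\begin{lemma}
\label{CONV}
Let $(G,V_n)\to(D,V)$, let $\beta_n\to\beta$ with $\Re\beta>0$, and let $a$ be a constant with $U_n+a\geq1$. If $g_n\rightharpoonup g$ in $L^2(G)$, then
$$w_n:=(\beta_nA_G+V_n+a)^{-1}g_n\to w:=(\beta A_D+V+a)^{-1}g_{|D}\quad\text{in }H^1_0(G).$$
In particular, these compact operators converge in norm on $L^2(G)$.
\end{lemma}

\begin{proof}
We have
$$\Re\beta_n\int|\nabla w_n|^2+\int(U_n+a)|w_n|^2+B_n\int_{G\setminus D_n}|w_n|^2=\Re\int g_n\overline{w_n}.$$
So $w_n$ is bounded in $H^1_0(G)$, and subsequences converge weakly there and strongly in $L^4(G)$. Any limit vanishes almost everywhere outside $D$, hence belongs to $H^1_0(D)$. Testing with $C_c^\infty(D)$ identifies it with $w$. Comparing the identity above with the one for $w$, we get $\limsup\int|\nabla w_n|^2\leq\int|\nabla w|^2$, which gives strong convergence.
\end{proof}

If $(D,V)$ is resonant, $z_k$ is an algebraically simple eigenvalue of $-(m_kA_D+V)$, because $P(z_k)\phi=\psi_k$ would imply $\int\psi_k^2=0$. By the perturbation theory of isolated eigenvalues \cite{KAT}, it continues to an eigenvalue $\zeta_k$ of $-(\beta A_D+V+p\chi)$, for $\chi\in L^\infty(D)$. At $(\beta,p)=(m_k,0)$,
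\begin{equation}
\label{HF}
\partial_\beta\zeta_k=-\frac{\int\nabla\psi_k\cdot\nabla\psi_k}{\int\psi_k^2},\qquad
\partial_p\zeta_k=-\frac{\int\chi\psi_k^2}{\int\psi_k^2}.
\end{equation}

\begin{lemma}
\label{TUNE}
Let $p$ range over a closed ball of $\R^{2N}$ centered at $0$. For each $n$, let $p\mapsto V_{n,p}$ be bounded in $L^\infty(G)$ and continuous in $L^1(G)$. Suppose that
\begin{itemize}
\item[(i)] $(G,V_{n,p_n})\to(D_p,V_p)$ whenever $p_n\to p$;
\item[(ii)] $(D_0,V_0)$ is resonant;
\item[(iii)] the eigenvalues $\zeta_k(p)$ of $-(m_kA_{D_p}+V_p)$ that continue $z_k$ define a map $p\mapsto(\zeta_1(p),\dots,\zeta_N(p))\in\CC^N$ with invertible differential at $0$.
\end{itemize}
Then there are $p_n\to0$ such that $(G,V_{n,p_n})$ is resonant for large $n$, with eigenfunctions $\psi_{k,n}\to\psi_k$ in $H^1_0(G)$. If $(D_0,V_0)$ is free, so is $(G,V_{n,p_n})$ for large $n$.
\end{lemma}

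\begin{proof}
By Lemma~\ref{CONV}, there is a disc about $z_k$ in which $-(\beta A_G+V_{n,p})$ has exactly one eigenvalue $\zeta_{k,n}(\beta,p)$, for all large $n$ and all $(\beta,p)$ in a fixed neighborhood of $(m_k,0)$. It is simple, holomorphic in $\beta$ and continuous in $p$, and $\zeta_{k,n}(m_k,\cdot)\to\zeta_k$ uniformly near $0$. By (iii) and Brouwer's theorem, there are $p_n\to0$ with
$$\zeta_{k,n}(m_k,p_n)=z_k$$
for $k>0$, and by conjugation for $k<0$. The spectral projections converge, so the eigenfunctions can be chosen to converge in $L^2(G)$, and then in $H^1_0(G)$ by Lemma~\ref{CONV}. After multiplication by scalars tending to $1$, they satisfy \eqref{NORM}. Their triple products converge in $L^2(G)$, which proves the last assertion.

It remains to exclude other kernels. Suppose that, along a subsequence,
$$\big(z^n+m(z^n)A_G+V_{n,p_n}\big)\phi_n=0,\qquad\int|\phi_n|^2=1,$$
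where $z^n\in\CC_+$ differs from all the $z_k$. Test with $\overline{\phi_n}$. The real part bounds $\Re z^n$ and $\int|\nabla\phi_n|^2$, and the imaginary part then bounds $\Im z^n$. By Lemma~\ref{CONV}, a subsequence of $(z^n,\phi_n)$ converges strongly to $(z,\phi)$, with $\phi\neq0$ in the kernel of the operator $P(z)$ of $(D_0,V_0)$. Hence $z=z_k$ for some $k$, and
$$z^n-z_k=\zeta_{k,n}(m(z^n),p_n)-\zeta_{k,n}(m_k,p_n).$$
Divide by $z^n-z_k$ and let $n\to\infty$. The functions $\zeta_{k,n}(\cdot,p_n)$ are holomorphic and uniformly bounded near $m_k$, so \eqref{HF} yields
$$\int\psi_k^2=-m'(z_k)\int\nabla\psi_k\cdot\nabla\psi_k.$$
This contradicts \eqref{NORM}.
\end{proof}

\begin{remark}
\label{ONTO}
If $\phi_1,\dots,\phi_j,\overline{\phi_1},\dots,\overline{\phi_j}\in L^1(D)$ are linearly independent, then $\chi\mapsto(\int\chi\phi_i)_{i\leq j}$ maps the real functions of $C_c^\infty(D)$ onto $\CC^j$. Otherwise, a nontrivial combination of the $\phi_i$ would have zero real part.
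\end{remark}

\begin{proof}[Proof of Proposition~\ref{FREE}]
\emph{Step 1: separate cells.} For $1\leq k\leq N$, let $\lambda_k=\lambda(k\omega)$ and $\gamma_k=\gamma(k\omega)$. For $\omega$ large, $\lambda_1<\dots<\lambda_N$. Let $\Sigma\subset\R^{d-1}$ be a cube whose first Dirichlet eigenvalue is $\lambda_0:=\lambda_1/2$, with eigenfunction $e_0$. If $d=1$, omit $\Sigma$ and put $\lambda_0=0$, $e_0=1$. Choose intervals $I_k$ of length $\pi(\lambda_k-\lambda_0)^{-1/2}$ whose closures are disjoint and lie in an open interval $I$ of length $O(1/\omega)$. After a translation, $G=I\times\Sigma$ is contained in $\Omega$. Set
$$D_0=\bigcup_{k=1}^N I_k\times\Sigma,\qquad V_0=-\lambda_k-\gamma_k\quad\text{on }I_k\times\Sigma.$$
The first eigenvalue of the $k$-th box is $\lambda_k$, and $P(z)$ multiplies its eigenfunction by $E_{k\omega}(z)$. Every other eigenvalue $\lambda$ of this box satisfies $\lambda-\lambda_k\geq c\omega^2>\gamma_k$, so that $z+m(z)\lambda+V_0$ has positive real part on $\CC_+$. By Lemma~\ref{CELL}, $(D_0,V_0)$ is resonant.

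For small $p=(p_k',p_k'')_{k\leq N}$, define $(D_p,V_p)$ by moving one endpoint of $I_k$ so that the first eigenvalue becomes $\lambda_k+p'_k$, and by adding $p''_k$ to the potential of that box. Then
$$\zeta_k(p)=z_k-m_kp_k'-p_k''.$$
Since $\Im m_k\neq0$, condition (iii) of Lemma~\ref{TUNE} holds.

\smallskip
\emph{Step 2: coupling the cells.} For $k\in\I$, consider the functions of $B$
$$\sigma_k(B)=\Big(\frac{B+z_k+\lambda_0m_k}{m_k}\Big)^{1/2}.$$
Their branch points have imaginary parts $-k\omega(1-\lambda_0/\lambda_{|k|})$, which are nonzero and pairwise distinct. Fix analytic branches on the real line. Continuation around one branch point changes the sign of one $\sigma_k$ only, so these functions are linearly independent. Therefore the \emph{numbers} $\sigma_k(B)$, $k\in\I$, are rationally independent for all but countably many real $B$. Choose such values $B_n\to+\infty$, and let $V_{n,p}$ equal $V_p$ on $D_p$ and $B_n$ on the rest of $G$. Lemma~\ref{TUNE} gives a resonant pair $(G,V)$, with $V=V_{n,p_n}$ and $n$ large.

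We show that it is free. The potential depends on $x_1$ only, so $P(z_k)$ commutes with the orthogonal projection onto the functions $\phi(x_1)e_0$. Its kernel is a line, close to a line in the range of that projection. Hence $\psi_k=\phi_k(x_1)e_0$. On an interval where $V=B_n$,
$$\phi_k(x_1)=a_k\e^{\sigma_kx_1}+b_k\e^{-\sigma_kx_1},$$
and $(a_k,b_k)\neq(0,0)$ by uniqueness for linear ordinary differential equations. Suppose that a polynomial $F$ in $2N$ variables vanishes on $(\phi_k)_{k\in\I}$. Distinct Laurent monomials in the $\e^{\sigma_kx_1}$ are exponentials with distinct exponents. So $F\big((a_kt_k+b_k/t_k)_{k\in\I}\big)$ is the zero Laurent polynomial in the $t_k$, and $F=0$.

\smallskip
\emph{Step 3: the given domain.} By \eqref{HF} and Remark~\ref{ONTO}, there is a real $\chi\in C_c^\infty(G)^{2N}$ such that the pairs $(G,V+p\cdot\chi)$ satisfy (iii). Apply Lemma~\ref{TUNE} in $\Omega$ to the potentials equal to $V+p\cdot\chi$ on $G$ and to $n$ on $\Omega\setminus G$.
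\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Triad Systems}

\subsection{Choice of the coefficients}

A \emph{triad field} is a vector field on $\CC^\I$ of the form
$$Q_k(y)=q_ky_k+\sum_{i,j\in\I,\;i+j=k}q_{ij}y_iy_j,\qquad k\in\I,$$
with $q_{-k}=\overline{q_k}$ and $q_{ij}=q_{ji}=\overline{q_{-i,-j}}$. Its local flow $Q^\tau$ commutes with the rotations
$$R_\theta y=(\e^{\ii k\theta}y_k)_{k\in\I},$$
and preserves the real subspace $\{y_{-k}=\overline{y_k}\}$, which we identify with $\CC^N$.

Let $u_*,h\in C_c^\infty(\Omega)$ be real, with $(\Omega,3u_*^2-\ell)$ resonant. We denote by $Q[u_*,h]$ the triad field with coefficients
\begin{equation}
\label{COEF}
q_k=-6\int u_*h\,\psi_k^2,\qquad q_{ij}=-3\int u_*\psi_i\psi_j\psi_{i+j}.
\end{equation}
Although $u_*$ determines both the $\psi_k$ and the weight in $q_{ij}$, rapid changes of its sign separate the two roles.

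\begin{proposition}
\label{REAL}
Let $Q$ be a triad field. There are $\omega,\ell_0>0$ such that, for every $\ell\geq\ell_0$, the field $Q$ is a limit of fields $Q[u_*,h]$.
\end{proposition}

\begin{proof}
Take $\omega$ and $V$ from Proposition~\ref{FREE}. The indices of a product $\psi_i\psi_j\psi_{i+j}$ add up to $2(i+j)$, so they determine the unordered pair $\{i,j\}$. Thus the products with $i\leq j$ and $i+j>0$, together with their conjugates, are linearly independent. By Remark~\ref{ONTO}, there is a real $v\in C_c^\infty(\Omega)$ with
$$q_{ij}=-3\int v\,\psi_i\psi_j\psi_{i+j}\qquad\text{whenever }i,j,i+j\in\I.$$
For $\ell\geq\ell_0:=1+\|V\|_{L^\infty}+3\|v\|_{L^\infty}^2$, the function $\varrho=((V+\ell)/3)^{1/2}$ is positive and $|v|\leq\varrho$. Hence $v/\varrho$ is a weak-$*$ limit of functions with values $\pm1$. Multiplying these by $\varrho$ and smoothing, we get uniformly bounded $v_n\in C_c^\infty(\Omega)$ such that
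$$v_n\to v\ \text{ weakly-$*$ in }L^\infty(\Omega),\qquad v_n^2\to\varrho^2\ \text{ in }L^1(\Omega).$$
For $\chi\in C_c^\infty(\Omega)^{2N}$ and small $p$, set $u_{n,p}=v_n(1+p\cdot\chi)^{1/2}$. The potentials $3u_{n,p}^2-\ell$ converge to $V+3\varrho^2p\cdot\chi$. Since the $\varrho^2\psi_k^2$ are independent, $\chi$ can be chosen so that Lemma~\ref{TUNE} applies.

We obtain functions $u_n=u_{n,p_n}$ for which $(\Omega,3u_n^2-\ell)$ is resonant. As $u_n\to v$ weakly-$*$ and $\psi_{k,n}\to\psi_k$ in $H^1$, the quadratic coefficients \eqref{COEF} of $u_n$ converge to those of $Q$. Finally, $u_n^2\psi_{k,n}^2\to\varrho^2\psi_k^2$ in $L^1(\Omega)$, so the functions $u_n\psi_{k,n}^2$, $k\in\I$, are independent for large $n$. By Remark~\ref{ONTO}, a suitable $h$ matches the linear coefficients exactly.
\end{proof}

\subsection{Universality}

Let $M$ and $X^\tau$ be as in Theorem~\ref{MAIN}. Embed $M$ in some $\CC^n$, and dilate it so that the normal vectors of length less than $2$ form a tubular neighborhood. For a real Banach space $E$, let
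$$\OO_E=\big\{(x,\theta,x',e):\ x\in M,\ \theta\in\Sc,\ x'\perp T_xM,\ |x'|<1,\ e\in E,\ \|e\|_E<1\big\}.$$
Norms of maps on $\OO_E$ are computed with a fixed finite atlas of the normal bundle and with the norm of $E$.

\begin{proposition}
\label{UNIV}
Let $r\geq1$ and $0<\delta'<\frac14$. There exist $N$, a triad field $Q$, a finite dimensional space $E$, and a smooth diffeomorphism $\Xi$ from a neighborhood of $\overline{\OO_E}$ onto an open subset of $\CC^N$, such that
\begin{itemize}
\item[(i)] $\Xi(x,\theta,x',e)=R_\theta\,\Xi(x,0,x',e)$;
\item[(ii)] $Q^\tau$ is defined on $\Xi(\overline{\OO_E})$ for $\tau\in[0,2]$;
\item[(iii)] for $\tau\in[1,2]$, the map $\Xi^{-1}Q^\tau\Xi$ sends $\overline{\OO_E}$ into $\OO_E$, and its $C^{r+1}$ distance from
$(x,\theta,x',e)\mapsto(X^\tau x,\theta,0,0)$
is less than $\delta'$.
\end{itemize}
\end{proposition}

\begin{proof}
\emph{Step 1: a polynomial field.} Lift $X^\tau$ to the normal bundle by parallel transport, and compose with the contraction $x'\mapsto\e^{-a\tau}x'$. This is a local flow on the tubular neighborhood. As $a\to\infty$, it converges with all derivatives to $x+x'\mapsto X^\tau x$, uniformly for $\tau\in[1,2]$. Fix $a$ large, and approximate the generator in $C^{r+2}$ on $\{|x'|\leq3/2\}$ by polynomials. We obtain a polynomial field $Y(b,\bar b)$ on $\CC^n$ whose flow $Y^\tau$ exists on $\{|x'|\leq1\}$ up to time $2$, and is within $\delta'/2$ of that limit in $C^{r+1}$ for $\tau\in[1,2]$.

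\smallskip
\emph{Step 2: one monomial for each frequency.} Give weight $1$ to an additional variable $b_0$, and weight $k_i=2i+2$ to $b_i$, $1\leq i\leq n$. We attach to each $k\in\{1,\dots,N\}$ a monomial $\mm_k(b_0,b)$ of weight $k$, so that
\begin{itemize}
\item[(a)] $\mm_1=b_0$, $\mm_2=b_0^2$, $\mm_{k_i}=b_i$, and each $\mm_k$ with $k\notin\{1,k_1,\dots,k_n\}$ is a product $\mm_{k'}\mm_{k''}$;
\item[(b)] for each term $b^\alpha\bar b^{\alpha'}$ of the component $Y_i$, there is an index $j=j(i,\alpha,\alpha')$ with $\mm_{j+k_i}(1,b)=b^\alpha$ and $\mm_j(1,b)=b^{\alpha'}$.
\end{itemize}
We treat the terms one after the other. Let $s,s'$ be the weights of $b^\alpha,b^{\alpha'}$. Take an even integer $K>2(s+s'+k_i)$ exceeding all the weights used so far. Starting from $b_0^K$, and multiplying by one factor $b_{i'}$ at a time, list monomials leading to $b_0^Kb^\alpha$. In the same way, go from $b_0^{2K}$ to $b_0^{2K}b^{\alpha'}$. Add to the list
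$$b_0^{3K-s'},\qquad b_0^{4K+k_i-s},\qquad
b_0^{3K-s'}\cdot b_0^{2K}b^{\alpha'},\qquad b_0^{4K+k_i-s}\cdot b_0^Kb^\alpha.$$
All these weights are even and distinct, and (b) holds with $j=5K$. At the end, let $N$ be the largest weight used, and put $\mm_k=b_0^k$ for every unused $k$. The pure powers comply with (a), since $b_0^k=\mm_{k-2}\mm_2$ for odd $k\geq3$ and $b_0^k=\mm_{k-1}\mm_1$ for even $k$.

\smallskip
\emph{Step 3: the triad field.} Write $Y_i=\sum Y_{i\alpha\alpha'}b^\alpha\bar b^{\alpha'}$. For $\Lambda>0$, define $Q$ by
$$
\begin{cases}
\dot y_1=\Lambda(y_1-\overline{y_1}\,y_2),\\
\dot y_k=3\Lambda(y_{k'}y_{k''}-y_k),& k\notin\{1,k_1,\dots,k_n\},\\
\dot y_{k_i}=\sum Y_{i\alpha\alpha'}\,y_{j+k_i}\overline{y_j},& j=j(i,\alpha,\alpha').
\end{cases}
$$
The equations for $(y_1,y_2)$ form a closed system, with the circle of equilibria $(\e^{\ii\theta},\e^{2\ii\theta})$. At $(1,1)$, its linearization acts on the real and imaginary parts by
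$$\Lambda\begin{pmatrix}0&-1\\6&-3\end{pmatrix}\qquad\text{and}\qquad
\Lambda\begin{pmatrix}2&-1\\6&-3\end{pmatrix}.$$
One eigenvalue is zero, along the circle, and three have negative real part. So $(1,1)$ has a smooth three-dimensional local stable manifold $\Gamma$, transversal to the circle and independent of $\Lambda$. We take $\Gamma$ positively invariant, and so small that its rotations fill a neighborhood of the circle diffeomorphically. Parametrize it by a ball of $\R^3$ of radius larger than $1$, through a map $e'\mapsto\Gamma(e')$ with $\Gamma(0)=(1,1)$.

Let $e$ consist of $e'$ and of one complex number $e_k$ for each $k\notin\{1,2,k_1,\dots,k_n\}$. With $b=x+x'$, set $\Xi(x,\theta,x',e)=R_\theta y$, where
$$(y_1,y_2)=\Gamma(e'),\qquad y_{k_i}=b_i,\qquad y_k=\mm_k(1,b)+e_k.$$
This is a diffeomorphism onto an open set, and (i) holds. The slice $\{(y_1,y_2)\in\Gamma\}$ is positively invariant and $Q^\tau$ commutes with $R_\theta$. Hence $\theta$ is conserved, and it suffices to study the slice. There the system has the form
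$$\dot b=F_1(b,v),\qquad\dot v=\Lambda F_2(b,v),$$
where $v$ collects $e'$ and the remaining $y_k$.

For frozen $b$, the fast equation has the equilibrium $v(b)$ given by $y_k=\mm_k(1,b)$. Since $k',k''<k$, its Jacobian is block triangular with spectrum in the open left half-plane, and induction on $k$ shows that $v(b)$ attracts every fast solution. By (b), the reduced equation $\dot b=F_1(b,v(b))$ is $\dot b=Y(b,\bar b)$. These are the hypotheses of Tikhonov's theorem (see \cite[Chapter 11]{KHA}). It states that, for data in a compact set on which the reduced flow exists up to time $2$, and $\Lambda$ large, the solution exists on $[0,2]$ and
$$(b(\tau),v(\tau))\to\big(Y^\tau b(0),v(Y^\tau b(0))\big)\quad\text{as }\Lambda\to\infty,$$
uniformly in the data and in $\tau\in[1,2]$.

The system augmented by its variational equation satisfies the same hypotheses. Indeed, the new fast equations are affine, with matrix $\partial_vF_2$, and the new reduced system is the old one augmented by its variational equation. Iterating, we obtain the convergence of derivatives of every order with respect to the data. Properties (ii) and (iii) follow for $\Lambda$ large.
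\end{proof}

\begin{remark}
\label{OPEN}
For fixed $\Xi$, properties (ii) and (iii) are open in the coefficients of $Q$. By Proposition~\ref{REAL}, for every sufficiently large $\ell$ they hold for a field $Q=Q[u_*,h]$.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Amplitude Equations}

In this section $\ell,u_*,h$ are fixed, $V=3u_*^2-\ell$ is resonant on $\Omega$, and $Q=Q[u_*,h]$.

\subsection{Linear estimates}

We separate the oscillating modes from the rest, first in the history space. Put
$$e_z(s)=\int_0^s\e^{-zy}\,\d y,\qquad\Psi_k=(\psi_k,e_{z_k}\psi_k)\in\H^1.$$

\begin{lemma}
\label{SPLIT}
Assume \eqref{NEC}. The span of the $\Psi_k$ has a closed complement $E_{\rm s}$ in $\H^1$, stable under conjugation, such that the components of any solution $W=\sum_{k\in\I}y_k\Psi_k+W_{\rm s}$ of \eqref{LIN} satisfy
$$\dot y_k=z_ky_k+\int g\psi_k,\qquad
\|W_{\rm s}(t)\|_{\H^1}\leq C\e^{-\nu t}\|W_{\rm s}(0)\|_{\H^1}+C\|g\|_{L^\infty(0,t;H)}.$$
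\end{lemma}

\begin{proof}
For $g=0$, the map $W(0)\mapsto w\in L^2(0,t;H)$ is compact by \eqref{EN}. Applying \eqref{EN} again, with zero potential and forcing $-Vw$, we see that $L_V(t)-L_0(t)$ is compact. By Remark~\ref{DEC}, $L_V(t)$ is quasi-compact. Hence the spectrum of its generator $\mathbb A$ in $\CC_+$ consists of finitely many eigenvalues of finite multiplicity, and $L_V(t)$ decays exponentially on the complementary spectral subspace $E_{\rm s}$ (see \cite[Theorem V.3.7]{EN}).

Since $\int_0^\infty\mu e_z\,\d s=\hat\kappa(z)$, the eigenvectors for $z\in\CC_+$ are the pairs $(\psi,e_z\psi)$ with $P(z)\psi=0$, that is, the multiples of the $\Psi_k$. A solution of $(\mathbb A-z_k)(w,\xi)=\Psi_k$ would have $\xi=e_{z_k}w+(\partial_ze_z)_{|z=z_k}\psi_k$, and therefore
$$P(z_k)w+\psi_k+m'(z_k)A\psi_k=0.$$
Pairing with $\psi_k$ contradicts \eqref{NORM}. So the eigenvalues are simple.

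Let $g\in H^1$, and let $a$ be the $\Psi_k$-coordinate of $(g,0)$. For $\Re z>0$, the first component $w_z$ of $(z-\mathbb A)^{-1}(g,0)$ solves $P(z)w_z=g$, and $(z-z_k)w_z\to a\psi_k$ in $H^1$ as $z\to z_k$. By \eqref{NORM},
$$\int g\psi_k=(z-z_k)\int w_z\psi_k+(m(z)-m_k)\int\nabla w_z\cdot\nabla\psi_k\to a.$$
This gives the equation for $y_k$ when $g$ takes values in $H^1$, and in general by density and \eqref{EN}. To bound $W_{\rm s}$, split $g$ over unit time intervals. Each piece is estimated by \eqref{EN} on its own interval, and by the decay on $E_{\rm s}$ afterwards.
\end{proof}

Without \eqref{NEC} we cannot rely on a spectral gap. The substitute is a statement of Wiener type, in the spirit of the theory of Volterra resolvents \cite{GLS}. Let $\Y$ be the space of compact operators from $H$ to $H^1$, and let $\Pi_kg=\psi_k\int g\psi_k$.

\begin{lemma}
\label{WIENER}
Assume only \eqref{KER}. For $\Re z>0$, $P(z)^{-1}$ is the Laplace transform of
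$$\RR(t)=\sum_{k\in\I}\e^{z_kt}\Pi_k+\RR_{\rm s}(t),\qquad\text{with }\RR_{\rm s}\in L^1(\R^+;\Y).$$
\end{lemma}

\begin{proof}
Let $\W$ denote the Fourier transforms of integrable functions on $\R$, scalar or operator valued, viewed as functions on $\ii\R$. We show that
$$\mathcal G(z)=P(z)^{-1}-\sum_{k\in\I}\frac{\Pi_k}{z-z_k}$$
is bounded and continuous from $\CC_+$ to $\Y$, and agrees with an element of $\W$ near each point of $\ii\R$ and near infinity. A partition of unity then gives $\mathcal G\in\W$. Its inverse transform vanishes for $t<0$, because $\mathcal G$ is bounded and holomorphic for $\Re z>0$.

\emph{Near infinity.} We have $P(z)=(1+\hat K(z))(z+A)$, where
$$\hat K(z)=\hat\kappa(z)+(V-\kappa_0+\hat\mu(z))(z+A)^{-1}$$
is the transform of an integrable function on $\R^+$ with values in the bounded operators on $H$. It tends to zero at infinity in $\CC_+$, and outside a compact subset of $\ii\R$ it agrees with an element of $\W$ of norm less than $1$. Since $\e^{-tA}\in L^1(\R^+;\Y)$, the Neumann series gives the claim for $P(z)^{-1}$. The same argument applies to $(z-z_k)^{-1}$, expanded in powers of $(z+1)^{-1}$.

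\emph{Near a finite point.} By the local Wiener-L\'evy theorem, a holomorphic function, possibly vector valued, of finitely many scalar functions that are locally in $\W$ is locally in $\W$. As $(z+\beta A+V)^{-1}$ is holomorphic in $(z,\beta)$, this settles all points except the $z_k$.

Near $z_k$, put $s=z-z_k$, $\mu_0=\mu$ and $\mu_{j+1}(t)=\int_0^\infty\e^{-z_ky}\mu_j(t+y)\,\d y$. The monotonicity of $\mu$ gives $|\mu_1|\leq2\mu/|z_k|$, whence $|\mu_2|\leq2\kappa/|z_k|$. Both are integrable, and
$$\hat\mu(z)=\hat\mu(z_k)-s\hat\mu_1(z_k)+s^2\hat\mu_2(z).$$
Consequently,
$$m(z)=m_k+m'(z_k)s+s^2\rho(z),$$
where $\rho$ is continuous in $\CC_+$ near $z_k$ and locally in $\W$. Near $(z_k,m_k)$, the operator $(z+\beta A+V)^{-1}$ is the sum of a holomorphic function and of $\Pi(\beta)/(z-\zeta_k(\beta))$. Here $\Pi(\beta)$ is the spectral projection, and $\Pi(m_k)=\Pi_k/\int\psi_k^2$. Substitute $\beta=m_k+m'(z_k)s+s^2\rho$, with $\rho$ as an independent variable. Then $z-\zeta_k(\beta)=s\,a(s,\rho)$, where $a$ is holomorphic and $a(0,\rho)=1/\int\psi_k^2$, by \eqref{NORM} and \eqref{HF}. The pole is therefore exactly $\Pi_k/s$. So $\mathcal G(z)$ is a holomorphic function of $s$ and $\rho(z)$, and we are done.
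\end{proof}

\subsection{Averaging}

For small $\eps>0$, let
$$u_\eps=u_*+\eps h,\qquad f_\eps=m(0)Au_\eps+\varphi(u_\eps),\qquad
\mathcal F_\eps=\{f\in H:\|f-f_\eps\|<\eps^3\}.$$
From now on $f\in\mathcal F_\eps$, and all constants are independent of $\eps$ and $f$. The substitution $u=u_\eps+\eps w$ turns \eqref{ORI} into
$$\pt w+Aw+\int_0^\infty\kappa(s)Aw(t-s)\,\d s+Vw=g_\eps(w),$$
where
$$g_\eps(w)=-\eps(6u_*hw+3u_*w^2)-\eps^2(3h^2w+3hw^2+w^3)+\eps^{-1}(f-f_\eps)$$
is a continuous polynomial from $H^1$ to $H$. We consider two kinds of solutions, possibly complex valued.
\begin{itemize}
\item[(A)] Under \eqref{NEC}, the solutions $W=(w,\xi)$ of \eqref{LIN} with $g=g_\eps(w)$ and $\|W_{\rm s}(0)\|_{\H^1}\leq2$.
\item[(B)] For $y^0\in\CC^\I$, the function $w$ equal to $w^0(t)=\sum_ky_k^0\e^{z_kt}\psi_k$ for $t\leq0$, and such that
$$w(t)=w^0(t)+\int_0^t\RR(t-s)g_\eps(w(s))\,\d s,\qquad t>0.$$
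\end{itemize}
In case (B), $w^0$ solves the linear homogeneous equation on $\R$, so $u_\eps+\eps w$ solves \eqref{ORI} for $t>0$. It is real if $y^0\in\CC^N$. In both cases, the contraction principle gives a solution that depends holomorphically on the data and persists as long as $\|w\|_1$ is bounded. By Lemmas \ref{SPLIT} and~\ref{WIENER}, $w=\sum_ky_k\psi_k+w_{\rm s}$, with
\begin{equation}
\label{AMP}
\dot y_k=z_ky_k+\int g_\eps(w)\psi_k,\qquad
\|w_{\rm s}(t)\|_1\leq C_0\e^{-\nu t}+C_0\sup_{[0,t]}\|g_\eps(w)\|.
\end{equation}

\begin{lemma}
\label{AVER}
Let $Q^\tau$ be defined for $\tau\in[0,2]$ on a compact set $\mathcal C\subset\CC^\I$. There is $\rho>0$ such that the following holds for small $\eps$. If $t_0\geq0$, $y(t_0)\in\mathcal C$ and $\|w\|_1\leq\rho$ on $[0,t_0)$, then $w$ exists and obeys the same bound up to time $t_0+2/\eps$, and
$$|y(t_0+t)-R_{\omega t}Q^{\eps t}y(t_0)|\leq C\eps,\qquad\forall t\in[0,2/\eps].$$
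\end{lemma}

\begin{proof}
Let $a(t)=R_{-\omega t}y(t_0+t)$, and choose
$$\rho=C_0+2+\max_{y\in\mathcal C,\,\tau\in[0,2]}\sum_{k\in\I}\big(1+|(Q^\tau y)_k|\big)\|\psi_k\|_1.$$
Consider the maximal interval of times $t\leq2/\eps$ on which
\begin{equation}
\label{BOOT}
\|w(t_0+t)\|_1\leq\rho,\qquad|a(t)-Q^{\eps t}a(0)|\leq1.
\end{equation}
There \eqref{AMP} gives $\|w_{\rm s}(t_0+t)\|_1\leq C_0\e^{-\nu t}+C\eps$, so the first inequality is strict. Moreover,
$$\dot a=\eps F(a,t)+O(\eps\e^{-\nu t}+\eps^2),$$
where
$$F_k(a,t)=-\e^{-z_kt}\int(6u_*hv+3u_*v^2)\psi_k,\qquad v=\sum_{j\in\I}a_j\e^{z_jt}\psi_j.$$
The function $F$ is $2\pi/\omega$-periodic in $t$, and its mean is $Q(a)$, by \eqref{COEF}. Write $F-Q=\pt\tilde F$, with $\tilde F$ periodic in $t$ and polynomial in $a$. Then $\tilde a=a-\eps\tilde F(a,t)$ satisfies
$$\dot{\tilde a}=\eps Q(\tilde a)+O(\eps\e^{-\nu t}+\eps^2).$$
By the Gronwall lemma, $|a(t)-Q^{\eps t}a(0)|\leq C\eps$. So the second inequality in \eqref{BOOT} is strict as well, and the interval is $[0,2/\eps]$.
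\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Invariant Manifolds and Entropy}

The first lemma is a special case of the graph transform \cite{HPS}. We include the proof, since we need constants that do not depend on $E$. Write the points of $\OO_E$ as $(p,v)$, with $p=(x,\theta)$ and $v=(x',e)$. A \emph{section} is a map $\sigma:M\times\Sc\to\CC^n\times E$ whose graph lies in $\OO_E$.

\begin{lemma}
\label{GRAPH}
Let $F$ be a smooth diffeomorphism of $M\times\Sc$, and let $r\geq1$. There are $\delta_1,C>0$, independent of $E$, with the following property. If $\Phi=(\Phi_1,\Phi_2):\OO_E\to\OO_E$ is within $\delta'\leq\delta_1$ of $(p,v)\mapsto(F(p),0)$ in $C^{r+1}$, there is a section $\sigma$ with $\|\sigma\|_{C^r}\leq C\delta'$ whose graph is mapped diffeomorphically onto itself, and
\begin{equation}
\label{CONTR}
\|\Phi_2(p,v)-\sigma(\Phi_1(p,v))\|\leq\tfrac12\|v-\sigma(p)\|,\qquad\forall(p,v)\in\OO_E.
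\end{equation}
\end{lemma}

\begin{proof}
Let $\sigma$ be a section with $\|\sigma\|_{C^{r+1}}\leq\frac12$. The map $F_\sigma=\Phi_1(\cdot,\sigma(\cdot))$ is within $C\delta'$ of $F$ in $C^{r+1}$. So it is a diffeomorphism, with inverse bounded in $C^{r+1}$. The section
$$\mathcal T\sigma=\Phi_2(\cdot,\sigma(\cdot))\circ F_\sigma^{-1}$$
therefore satisfies $\|\mathcal T\sigma\|_{C^{r+1}}\leq C\delta'\leq\frac12$. The function $\Phi_2-(\mathcal T\sigma)\circ\Phi_1$ vanishes on the graph of $\sigma$, and its derivative in $v$ is at most $C\delta'$. Hence
$$\|\Phi_2(p,v)-\mathcal T\sigma(\Phi_1(p,v))\|\leq\tfrac12\|v-\sigma(p)\|.$$
Taking $v$ on the graph of another such section, we see that $\mathcal T$ contracts the uniform distance. The iterates $\mathcal T^j0$ converge uniformly and are bounded by $C\delta'$ in $C^{r+1}$, so they converge in $C^r$ by interpolation. The limit $\sigma$ satisfies \eqref{CONTR}, and $F_\sigma$ is a diffeomorphism because it is $C^1$-close to $F$.
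\end{proof}

Next we fix a chaotic model flow, the suspension of the toral automorphism $\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$. Let $\lambda_*=(3+\sqrt5)/2$. The mapping torus $M_0$ is a compact quotient of $\R^3$ with the metric
$$\lambda_*^{2s}\,\d a^2+\lambda_*^{-2s}\,\d b^2+\d s^2,$$
and the flow $X_0^\tau$ lifts to $(a,b,s)\mapsto(a,b,s+\tau)$. For $\alpha\in[0,3]$, let $x_0(\alpha)\in M_0$ be the projection of $(\alpha,0,0)$. The next lemma is a variant of Manning's lifting argument \cite{MAN}. It does not require the sequences involved to be orbits of a map.

\begin{lemma}
\label{PSEUDO}
There is $\delta_0>0$ with the following property. Let $x_j:[0,3]\to M_0$, $j\geq1$, be continuous, with
$$\dist(x_{j+1}(\alpha),X_0^1x_j(\alpha))\leq\delta_0,\qquad\forall j\geq0,\ \forall\alpha\in[0,3].$$
Then, for every $n\geq1$, there are at least $c\lambda_*^{n/2}$ values of $\alpha$, any two of which satisfy
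$\max_{j\leq n}\dist(x_j(\alpha),x_j(\alpha'))>\delta_0$.
\end{lemma}

\begin{proof}
Choose $\delta_0\leq\frac12$ so that $\delta_0\sum_{j\geq0}\lambda_*^{1-j/2}<1$ and $(\lambda_*+2)\delta_0$ is less than the injectivity radius. Lift the paths successively to continuous paths $(a_j,b_j,s_j)$ in $\R^3$ satisfying the same inequality. Then $s_j\geq j/2$. If two points are at distance at most $\delta_0$, and one of them has height $s\geq j/2$, their first coordinates differ by at most $\delta_0\lambda_*^{1-j/2}$. It follows that $|a_n(\alpha)-\alpha|<1$, so $a_n$ takes every value in $[1,2]$.

Select at least $\lambda_*^{n/2}$ parameters whose values $a_n(\alpha)$ are $\lambda_*^{-n/2}$ apart. The corresponding lifted points at step $n$ are at mutual distance larger than $\delta_0$. A fixed fraction of these parameters lie in one interval of length $\delta_0$. For two of them, consider the first $j$ at which the lifted distance exceeds $\delta_0$. Since $X_0^1$ is $\lambda_*$-Lipschitz, that distance is at most $(\lambda_*+2)\delta_0$, and so it equals the distance in $M_0$.
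\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proofs of the Main Results}

\begin{proof}[Proof of Theorem~\ref{MAIN}]
Fix $\delta'>0$ small, depending only on $M,X^\tau,r,\delta$. Take $E$ and $\Xi$ from Proposition~\ref{UNIV}. For $\ell$ large, take $u_*$ and $h$ from Remark~\ref{OPEN}. For a large integer $n_\star$, set
$$t_\star=2\pi n_\star/\omega,\qquad\eps=1/t_\star,\qquad\mathcal F=\mathcal F_\eps.$$
Let $\mathcal C$ be a compact neighborhood of $\Xi(\overline{\OO_E})$ in $\CC^\I$ on which $Q^\tau$ exists up to time $2$. We apply Lemmas \ref{AVER} and~\ref{SPLIT} to the solutions of type (A) with $y(0)\in\mathcal C$. For $\tau\in[1,2]$,
$$|y(\tau t_\star)-R_{2\pi n_\star\tau}Q^\tau y(0)|+\|W_{\rm s}(\tau t_\star)\|_{\H^1}\leq C\eps.$$
The two expressions under the norms are holomorphic functions of the data. By the Cauchy estimates, their derivatives up to order $r+1$ are also $O(\eps)$ when $y(0)\in\Xi(\overline{\OO_E})$ and $\|W_{\rm s}(0)\|_{\H^1}\leq1$.

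Let $\tilde E$ be the product of $E$ and the real part of $E_{\rm s}$, with the maximum norm. Define
$$\tilde\Xi(x,\theta,x',e,W_{\rm s})=(u_\eps,su_\eps)+\eps\Big(\sum_{k\in\I}\Xi(x,\theta,x',e)_k\Psi_k+W_{\rm s}\Big).$$
This maps $\OO_{\tilde E}$ diffeomorphically onto an open set $\mathcal U\subset\H^1$. If $n_\star$ is large, then for all $\tau\in[1,2]$ the map $\Phi^\tau=\tilde\Xi^{-1}S(\tau t_\star)\tilde\Xi$ sends $\OO_{\tilde E}$ into itself, and is within $2\delta'$ in $C^{r+1}$ of
$$(x,\theta,v)\mapsto(X^\tau x,\theta+2\pi n_\star\tau,0).$$
Apply Lemma~\ref{GRAPH} to $\Phi^1$, with $F=X^1\times{\rm id}$, and put $J(p)=\tilde\Xi(p,\sigma(p))$.

We have $S(t_\star)\MM=\MM$. By \eqref{CONTR}, every subset of $\mathcal U$ that $S(t_\star)$ maps onto itself lies in $\MM$. For small $t$, the set $S(t)\MM$ is such a subset. Hence $S(t)\MM\subset\MM$ for small $t$, and then for all $t$. Since $\MM=S(jt_\star)\MM\subset S(t)\MM$ when $jt_\star\geq t$, we obtain (i).

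The maps $S(t)$, $t\leq t_\star$, are uniformly Lipschitz on $\mathcal U$, again by the Cauchy estimates. Together with \eqref{CONTR}, this gives (ii).

Finally, let $F^\tau=J^{-1}S(\tau t_\star)J$. For $\tau\in[1,2]$, we have $F^\tau=\Phi_1^\tau(\cdot,\sigma(\cdot))$, which is within $C\delta'$ of the required map in $C^r$. The same holds for $\tau\in[0,1]$, because $F^\tau=F^{\tau+1}\circ(F^1)^{-1}$. Here $C$ depends only on $M,X^\tau,r$, so (iii) follows from the choice of $\delta'$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{CHAOS}]
Apply Theorem~\ref{MAIN} to the product of $q$ copies of $(M_0,X_0^\tau)$, with $r=1$ and $\delta$ small. Let $F^1=J^{-1}S(t_\star)J$. Take a path in $M_0^q\times\Sc$ whose first component is $x_0$. The first components of its iterates under $F^1$ satisfy the hypothesis of Lemma~\ref{PSEUDO}. So $F^1$ has entropy at least $\frac12\ln\lambda_*$.

The differential of $X^1\times{\rm id}$ multiplies lengths by $\lambda_*>2$ on the $q$-dimensional bundle spanned by the directions $\partial_a$. It preserves the orthogonal bundle and does not expand it. Split tangent vectors accordingly, as $v=v^{\rm u}+v^\perp$. For $\delta$ small, $DF^1$ preserves the cones $\{|v^\perp|\leq|v^{\rm u}|\}$, and at least doubles $|v^{\rm u}|$ on them. This proves the lower bound at the times $jt_\star$. It extends to all $t$, since $DS(t)$ is bounded on $\MM$ for $t\leq t_\star$.
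\end{proof}

\begin{proof}[Proof of Theorem~\ref{ENT}]
Apply Proposition~\ref{UNIV} and Remark~\ref{OPEN} to $(M_0,X_0^\tau)$, with $\delta'$ small compared with $\delta_0$. Choose $t_\star=1/\eps$ as above, and let $f\in\mathcal F_\eps$. For $\alpha\in[0,3]$, let $w_\alpha$ be the solution of type (B) with $y^0=\Xi(x_0(\alpha),0,0,0)$.

We use Lemma~\ref{AVER} with $\mathcal C=\Xi(\overline{\OO_E})$ and $t_0=0,t_\star,2t_\star,\dots$ in turn. This is possible for small $\eps$, because $Q^1\mathcal C$ is a compact subset of $\Xi(\OO_E)$. Thus $w_\alpha$ exists for all times, is bounded in $H^1$ uniformly in $\alpha$, and
$$y(jt_\star)\in\Xi(\OO_E),\qquad|y((j+1)t_\star)-Q^1y(jt_\star)|\leq C\eps.$$
The $M_0$-components $x_j(\alpha)$ of $\Xi^{-1}y(jt_\star)$ therefore satisfy the hypothesis of Lemma~\ref{PSEUDO}. In case (B) we have $\|w_{\rm s}\|_1\leq C\eps$, and the $\psi_k$ are linearly independent. So, for small $\eps$, there are $c\lambda_*^{n/2}$ parameters any two of which satisfy
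\begin{equation}
\label{SEP}
\max_{j\leq n}\|w_\alpha(jt_\star)-w_{\alpha'}(jt_\star)\|_1\geq c.
\end{equation}

The functions $y_k$ are bounded and Lipschitz on $\R$, and $w_{\rm s}$ is the convolution of $\RR_{\rm s}\in L^1(\R^+;\Y)$ with a bounded $H$-valued function. Hence the $w_\alpha$ are uniformly equicontinuous in $H^1$. Approximating $\RR_{\rm s}$ by simple functions, we see that their values lie in a compact subset of $H^1$. The closure $\K^+$ of
$$\{u_\eps+\eps w_\alpha(\cdot+t):\alpha\in[0,3],\ t\geq0\}$$
is thus compact in $\X$. By \eqref{SEP}, the forward shift has positive entropy on it. By dominated convergence, its elements solve \eqref{ORI} for $t>0$.

Let $\K$ be the intersection of all forward shifts of $\K^+$. It is compact and translation invariant, and consists of complete solutions. It carries every invariant probability measure of $\K^+$, so it has the same entropy, by the variational principle \cite{WAL}.
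\end{proof}

\begin{proof}[Proof of Theorem~\ref{DIM}]
Suppose that (a) fails. Since $\mu$ is monotone, it is everywhere positive, and
\begin{equation}
\label{SUB}
\limsup_{n\to\infty}\frac{\ln\mu(n+1)}{n}=0.
\end{equation}
Take $\K$ from Theorem~\ref{ENT}. By \eqref{MOM}, the map $u\mapsto(u(0),\eta^0)$ defined by \eqref{AUXV} is continuous from $\K$ to $\H^0$. Its image $\mathfrak K$ is compact and invariant.

As the entropy is positive, there are $a,b>0$ such that, for all large $n$, the set $\K$ contains at least $\e^{an}$ functions whose pairwise differences $w$ satisfy $\|w(-s_0)\|_1\geq2b$ for some $s_0\in[0,n]$. By equicontinuity, there is $\sigma\in(0,\frac12)$, independent of $n$, such that $\|w(-s)-w(-s_0)\|_1\leq b$ on $[s_0,s_0+2\sigma]$. The difference of the histories, $\xi(s)=\int_0^sw(-y)\,\d y$, then satisfies $\|\xi(s+\sigma)-\xi(s)\|_1\geq\sigma b$ on $[s_0,s_0+\sigma]$. Therefore
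$$\|\xi\|_{\M^1}^2\geq\mu(n+1)\int_{s_0}^{s_0+2\sigma}\|\xi(s)\|_1^2\,\d s\geq\tfrac12\sigma^3b^2\mu(n+1).$$
At least $\e^{an}$ balls of radius $c\sqrt{\mu(n+1)}$ are needed to cover $\mathfrak K$. By \eqref{SUB}, its fractal dimension is infinite.

Conversely, assume (a). We use the method of short trajectories \cite{MP}. Let $\mathfrak K\subset\H^0$ be bounded and invariant, and let $\mathcal Z$ be the set of trajectories $\R\to\mathfrak K$. They satisfy \eqref{AUXV}, and the energy inequality bounds $\int_t^{t+1}\|u\|_1^2$ uniformly on $\mathcal Z$. For the difference $W=(w,\xi)$ of two of them, set
$$\Upsilon(t)=\int_0^\infty\e^{-\nu y}\|w(t-y)\|_1^2\,\d y,\qquad
\mathcal E=\|W\|_{\H^0}^2+\Upsilon.$$
For $\nu$ small, (a) gives $\int_y^\infty s\mu(s)\,\d s\leq C\e^{-\nu y}$. Hence $\|\xi\|_{\M^1}^2\leq C\Upsilon$, by \eqref{AUXV} and the Cauchy-Schwarz inequality. Adding $\Upsilon'=\|w\|_1^2-\nu\Upsilon$ to \eqref{DIFF}, we find
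\begin{equation}
\label{QS}
\frac{\d}{\d t}\mathcal E+c\,\mathcal E+\tfrac12\|w\|_1^2\leq2\ell\|w\|^2.
\end{equation}
We endow $\mathcal Z$ with the bounded metric $\mathcal E(0)^{1/2}$. For a fixed large $t_1$,
$$\mathcal E(t_1)\leq\tfrac18\mathcal E(0)+2\ell\int_0^{t_1}\|w\|^2\,\d t.$$
Since $L^1(\Omega)\subset H^{-2}$, we also have
$$\|\varphi(u_1)-\varphi(u_2)\|_{-2}\leq C\big(1+\|u_1\|_1^2+\|u_2\|_1^2\big)\|w\|.$$
By \eqref{QS} and the equation, $w$ is bounded by $C\mathcal E(0)^{1/2}$ in
$$L^2(0,t_1;H^1)\cap W^{1,1}(0,t_1;H^{-2}),$$
which embeds compactly into $L^2(0,t_1;H)$ (see \cite{SIM}). So there is $N_0$, independent of $\rho$, such that any subset of $\mathcal Z$ of diameter at most $\rho$ splits into $N_0$ pieces whose shifts by $t_1$ have diameter at most $\rho/2$. The shift maps $\mathcal Z$ onto itself. Thus $\mathcal Z$, and with it $\mathfrak K$, is covered by $N_0^j$ sets of diameter at most $C2^{-j}$, for every $j$. The fractal dimension of $\mathfrak K$ is at most $\log_2N_0$.
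\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
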